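# Waveform calculations at a finite radius, to the optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the Bondi radiation field can be computed from the geometry and curvature of one extraction sphere of radius $R$, in full general relativity and in an arbitrary gauge. A closed formula in the five Weyl scalars has error $O(R^{-4})$, and each further derivative of the curvature gains one power of $R$. Bondi time and angles along a worldtube are obtained to the same order. If peeling fails and $\Psi_0$ decays like $r^{-2-p}$ with $0<p<3$, the same formulas have error $O(R^{-p})$. An explicit pair of vacuum spacetimes shows that no rule using the same data has a better rate.

## I. Introduction

Gravitational radiation acquires an unambiguous meaning at future null infinity $\mathcal I^+$, once a Bondi frame has been chosen. Most simulations end at a finite radius $R$, and their coordinates are chosen for stability. Lehner and Moreschi [1] showed how to remove the effect of these coordinates at leading order. Assuming peeling and a vanishing angular shift, they obtained

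$$\tilde\Psi_4^0=\frac{\Psi_4^0}{V^3\,(g^0_{ur})^2},\tag{1}$$

where $V$ is the conformal factor relating the extraction sphere to the unit sphere. When its right side is evaluated at radius $R$, Eq. (1) has in general an error of order $1/R$.

The aim of this paper is to find the smallest error that the data on the sphere allow. We replace the ingredients of (1) by explicit nonlinear expressions, prove a bound for the remaining error, and prove that its rate cannot be improved. We assume neither peeling nor a vanishing shift.

## II. Review of the framework

We use signature $(+,-,-,-)$ and the Newman–Penrose notation [2,3], and assume vacuum. Let $S$ be a spacelike sphere with coordinates $z^i$. Its outgoing null normal geodesics are assumed to be expanding and complete, and to form a smooth hypersurface, the *cone* of $S$. Let $R$ be a constant measuring the size of $S$, such as its area radius, and put $\varepsilon=1/R$. We need the following structure.

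- **Tetrad.** On $S$, $m$ is tangent, $\ell$ and $n$ are normal, and the boost is fixed by $\rho=-1/R$. The tetrad is parallel along $\ell=\partial_r$, with $r=R$ on $S$ and $z^i$ constant on each generator. Thus $m=\omega\,\partial_r+\xi^i\partial_i$, with $\omega=0$ on $S$.

- **Rescaled variables.** Put $x=1/r$, $\mathcal D=r^2\partial_r=-\partial_x$, and
$$\begin{gathered}\psi_n=r^{5-n}\Psi_n,\quad \hat\rho=r^2\rho+r,\quad \hat\sigma=r^2\sigma,\quad \hat\lambda=r\lambda,\quad \hat\mu=r\mu,\\ e^i=r\xi^i,\quad \Gamma=r(\beta-\bar\alpha),\quad w=r\omega+r^2(\bar\alpha+\beta).\end{gathered}\tag{2}$$
For spin weight $s$, define $\eth=e^i\partial_i-s\Gamma$ and $\bar\eth=\bar e^i\partial_i+s\bar\Gamma$. On $S$ we have $\hat\rho=0$, and $\eth$ is the edth operator of the induced metric divided by $R^2$. A superscript $0$ denotes the limit $x\to0$.

- **Bondi frame on a cone.** The metric at infinity is $h$, with $h^{-1}=e^0\otimes\bar e^0+\bar e^0\otimes e^0$. Let $q$ be the unit sphere metric, with null dyad $m_0$. Choose a diffeomorphism $\Phi$ with $\Phi^*q=V^2h$, oriented so that $d\Phi\,e^0$ is a multiple of $m_0$. We fix the Lorentz freedom by sending three chosen generators to three given points. The radiation field is
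$$\tilde\Psi_4^0\circ\Phi=V^{-3}\,\Xi^2\,\psi_4^0,\qquad \Xi=V^{-1}q(d\Phi\,e^0,\bar m_0),\tag{3}$$
where $\Xi$ is the phase that rotates the dyad.

- **Bondi frame on a worldtube.** Suppose the cones of spheres $S_t$, $0\le t\le t_1$, foliate the exterior of a worldtube, and extend $t$ as a constant on each cone. Then
$$\ell_a=f\nabla_at,\qquad n=f^{-1}(\partial_t+X^i\partial_i)+U\partial_r .$$
On the tube, $f=g(\ell,\partial_t)$ and $-X^i$ is the projection of $\partial_t$ onto $S_t$. Bondi angles and time are determined by
$$(\partial_t+X^{0i}\partial_i)\Phi=0,\qquad(\partial_t+X^{0i}\partial_i)\tilde u=fV,\tag{4}$$
with $\tilde u=0$ on the first cone. These are the transport equations of characteristic extraction [4,5].

When $\mathcal I^+$ is smooth, (3) and (4) give the usual Bondi quantities (Sec. VI B). Otherwise we take them as definitions, and we prove below that the limits exist. The tetrad of [1] has $\ell=du$, so its $\Psi_4^0$ equals $f^2\psi_4^0$, with $f=g^0_{ur}$. Thus (3) contains (1).

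## III. Connection with the extraction sphere

There are several ways to go from a finite radius to $\mathcal I^+$. The gauge corrections of [1,6,7] use the first terms of the asymptotic expansion. Extrapolation [8] fits data from several radii and relies on the behavior of the gauge between them. The formula of Nakano, Healy, Lousto and Zlochower [9] removes the terms of order $R^{-1}$ and $R^{-2}$ within linear perturbation theory. Characteristic and hyperboloidal extraction [4,5,10] are nonlinear, but require a second evolution and initial data outside the worldtube.

Two constructions are closest to ours. Helfer [11] continues the data from $S$ along its cone by setting $\Psi_0=0$ there, and compares neighboring cones by means of Jacobi fields. He estimates energy-momentum and angular momentum, and leaves open the accuracy of this condition for waveforms. Da Re et al. [12] build characteristic initial data by matching a polynomial in $1/r$ to radial derivatives at the worldtube, and find the initial angles from a Beltrami equation. Their simulations show a large gain from second-order matching, which amounts to using $\Psi_0$ on $S$. The ideas of continuing along the cone and of matching radial derivatives belong to these works. Our contributions are the closed formulas, the error bounds and the matching lower bound; we know of no earlier proof of such rates.

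Our procedure, in its simplest form, is as follows. Every quantity on a right-hand side is evaluated on $S$.

- Correct the Weyl scalar:
$$\psi_4^\sharp=\psi_4+\frac{\bar\eth\psi_3}{R}+\frac{A_2}{2R^2}+\frac{A_3}{6R^3},\tag{5}$$
where
$$\begin{aligned}
A_2={}&\bar\eth^2\psi_2+\bar{\hat\sigma}\eth\psi_3+4\bar w\psi_3+|\hat\sigma|^2\psi_4-3\hat\lambda\psi_2,\\
A_3={}&\bar\eth(Z-4\hat\lambda\psi_1)+2\bar{\hat\sigma}\eth\bar\eth\psi_2+6\bar w\bar\eth\psi_2+4|\hat\sigma|^2\bar\eth\psi_3\\
&+(7\bar{\hat\sigma}w+2\bar\psi_1)\psi_3-3\hat\lambda\bar\eth\psi_1-3\bar{\hat\sigma}\hat\mu\psi_2,\\
Z={}&\bar\eth^2\psi_1+\bar{\hat\sigma}\eth\psi_2+3\bar w\psi_2+2|\hat\sigma|^2\psi_3 .
\end{aligned}$$

- Correct the dyad, and with it the metric:
$$e^\sharp=\Big(1+\frac{|\hat\sigma|^2}{R^2}\Big)\Big(e+\frac{\hat\sigma}{R}\,\bar e\Big)+\frac{\psi_0}{3R^3}\,\bar e .\tag{6}$$

- On a worldtube, correct the shift. With $\hat\tau=w/R-\eth\ln f$,
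$$X^\sharp=X+2f\,\mathrm{Re}\Big[\Big(\frac{\hat\tau}{R}+\frac{\hat\sigma\bar{\hat\tau}}{R^2}+\frac{3|\hat\sigma|^2\hat\tau+\psi_1}{3R^3}\Big)\bar e\Big].\tag{7}$$

- Use $\psi_4^\sharp,e^\sharp,X^\sharp$ in place of the limits in (3) and (4). The conformal map is solved for only at $t=0$. At later times $V^2$ is taken to be the Jacobian of $\Phi$ with respect to the area forms of $h^\sharp$ and $q$.

To describe the higher orders, assign a *weight* to each variable:

| weight | variables |
|---|---|
| $0$ | $e^i,\ \Gamma,\ \omega,\ \hat\lambda,\ \hat\mu,\ \psi_3,\ \psi_4$, and on a tube $f,\ \hat\tau,\ X^i$ |
| $1$ | $\hat\rho,\ \hat\sigma,\ w,\ \psi_2$ |
| $2$ | $\psi_1$ |
| $3+j$ | $\mathcal D^j\psi_0$ |

The factor $x$ has weight $-1$. Angular derivatives preserve weights, and weights add in products.

Fix $k\ge0$. For a variable $F$ of weight $a\le2$, put $N=k+3-a$ and form $\sum_{j\le N}x^j\mathcal D^jF/j!$. Eliminate the radial derivatives, other than those of $\psi_0$, with the equations of Sec. IV A. Discard explicit powers of $x$ above $x^N$ and evaluate on $S$. This defines $F^\sharp$, and Eqs. (5)–(7) are the case $k=0$.

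The quantities $\psi_4^\sharp$ and $e^\sharp$ use only the *data of order $k$*: the two fundamental forms of $S$, its normal connection, and the Weyl tensor with its first $k$ covariant derivatives on $S$.

For $0<x\le\varepsilon\le1/3$, put

$$W_c(x)=1\ \ (c>0),\qquad W_0(x)=|\ln x|,\qquad W_c(x)=x^c\ \ (c<0).$$

From now on, bounds $O(\cdot)$ are uniform in $R$, refer to a fixed finite atlas, and include all angular derivatives, with constants depending on their order. A family of cones with $R\to\infty$ has *index* $p\in(0,\infty]$ if:

1. on $S$, the metric defined by $e$ is uniformly positive, and each variable of weight $a$ is $O(W_{p-a}(\varepsilon))$;
2. on the cone, $\mathcal D^j\psi_0=O(W_{p-3-j}(x))$ for every $j$.

For $p<3$ the second condition gives $\Psi_0=O(r^{-2-p})$. The values $p=1/2$, $3/2$ and $2$ correspond to the decay rates of Bieri [13], of Christodoulou and Klainerman [14], and of the $r^{-4}$ behavior expected in scattering [15]. Define

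$$\mathcal E=R^{-k-4}\,W_{p-k-4}(1/R)=\begin{cases}R^{-p},&p<k+4,\\ R^{-k-4}\ln R,&p=k+4,\\ R^{-k-4},&p>k+4.\end{cases}\tag{8}$$

**Theorem 1.** *For a family of index $p$ and large $R$, the limits in (3) exist. The radiation field computed from $\psi_4^\sharp$ and $e^\sharp$ differs from $\tilde\Psi_4^0$ by $O(\mathcal E)$.*

**Theorem 2.** *Suppose the cones of a worldtube have index $p$, with $t$-derivatives counted as angular ones, and that $\ln f$ and $X^i$ are $O(1)$ on the tube. Then the procedure gives the Bondi time, the Bondi angles and the waveform with error $O(\mathcal E)$.*

*If $\mathcal I^+$ is smooth, these hypotheses hold with $p=\infty$ for every tube of bounded distortion, as defined in Sec. VI B. The error is then $O(R^{-k-4})$, and the Bondi shear is also obtained, with error $O(R^{-k-3})$.*

For the converse we need a quantity that no choice of Bondi frame can alter. Put $\hat l^a=(1,\hat{\mathbf x})$, with $\hat{\mathbf x}$ the position on the unit sphere. Since $|\tilde\Psi_4^0|$ has conformal weight $-3$,

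$$P^a=\oint\hat l^a\,|\tilde\Psi_4^0|\,dS^2$$

is a four-vector, and $\mathcal M=(P^aP_a)^{1/2}$ is Lorentz invariant.

**Theorem 3.** *For every $p$ and $k$ there are two families of cones of index $p$, in vacuum spacetimes, with identical data of order $k$ and*

$$\mathcal M_1-\mathcal M_0=\Big(\frac{32\pi}{15}\frac{(k+1)!}{(k+4)!}+o(1)\Big)\mathcal E .$$

*Hence no rule using these data, with uniformly bounded output, approximates the radiation field with error $o(\mathcal E)$ on every family of index $p$, whatever Bondi frame it adopts.*

## IV. Asymptotic structure of the outgoing cones

### A. Basic equations

In a parallel tetrad on a vacuum null hypersurface, the Newman–Penrose equations [2,3] include, with $D=\partial_r$,

$$\begin{aligned}
D\rho&=\rho^2+|\sigma|^2,&D\sigma&=2\rho\sigma+\Psi_0,\\
D\alpha&=\rho\alpha+\bar\sigma\beta,&D\beta&=\rho\beta+\sigma\alpha+\Psi_1,\\
D\lambda&=\rho\lambda+\bar\sigma\mu,&D\mu&=\rho\mu+\sigma\lambda+\Psi_2,\\
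D\xi^i&=\rho\xi^i+\sigma\bar\xi^i,&D\omega&=\rho\omega+\sigma\bar\omega-\bar\alpha-\beta,
\end{aligned}$$

and, for $n=1,\dots,4$,

$$D\Psi_n=\big(\bar\delta-2(3-n)\alpha\big)\Psi_{n-1}+(5-n)\rho\Psi_n-(n-1)\lambda\Psi_{n-2}.$$

Substitute (2), using $2r\alpha=x\bar w-\bar\omega-\bar\Gamma$. All singular terms cancel, leaving

$$\mathcal D\hat\rho=\hat\rho^2+|\hat\sigma|^2,\qquad\mathcal D\hat\sigma=2\hat\rho\hat\sigma+x\psi_0,\qquad\mathcal De=\hat\rho e+\hat\sigma\bar e,\tag{9}$$

$$\mathcal D\Gamma=\hat\rho\Gamma-\hat\sigma\bar\Gamma+x\psi_1,\quad\mathcal D\omega=\hat\rho\omega+\hat\sigma\bar\omega-w,\quad\mathcal Dw=\hat\rho w+\hat\sigma\bar w+\psi_1,\tag{10}$$

$$\mathcal D\hat\lambda=\hat\rho\hat\lambda+\bar{\hat\sigma}\hat\mu,\qquad\mathcal D\hat\mu=\hat\rho\hat\mu+\hat\sigma\hat\lambda+\psi_2,\tag{11}$$

$$\mathcal D\psi_n=\big[\bar\eth+\bar\omega(x\mathcal D-3)+(n-3)x\bar w\big]\psi_{n-1}+(5-n)\hat\rho\psi_n-(n-1)x\hat\lambda\psi_{n-2}.\tag{12}$$

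On spin weight $s$, Eqs. (9) and (10) imply

$$[\mathcal D,\bar\eth]=\hat\rho\,\bar\eth+\bar{\hat\sigma}\,\eth+s\,x\bar\psi_1,\qquad[\mathcal D,\eth]=\hat\rho\,\eth+\hat\sigma\,\bar\eth-s\,x\psi_1 .\tag{13}$$

Inspection of (9)–(12), together with $\mathcal Dx=-1$, gives the fact on which our estimates rest: *$\mathcal D$ raises the weight of any polynomial in the variables and their angular derivatives by at most one.*

### B. Restricted case: one sphere

The functions $W_c$ are nonincreasing in $x$, and $W_{c'}\le CW_c$ for $c'\ge c$. For integers $a,b\ge0$ they satisfy

$$W_{p-a}W_{p-b}\le CW_{p-a-b},\qquad xW_{c-1}\le CW_c,\qquad\int_x^\varepsilon W_{c-1}\le CW_c(x).\tag{14}$$

The first inequality is immediate if $p>a$ or $p>b$. Otherwise its left side is at most $x^{2p-a-b}\ln^2x$, and $p>0$ absorbs the logarithms. The other two follow from the definition. Put $\eta=\int_0^\varepsilon W_{p-1}$, which tends to zero as $R\to\infty$. Monotonicity gives

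$$\int_x^\varepsilon W_c\,W_{p-1}\le\eta\,W_c(x).\tag{15}$$

**Lemma 1.** *For a family of index $p$ and large $R$, every variable of weight $a$ is $O(W_{p-a}(x))$ on the whole cone.*

*Proof.* For $F$ of weight $a$, let $\|F\|$ be the supremum of $|F|/W_{p-a}$ over a segment $[x,\varepsilon]$ of a generator. We integrate the equations in blocks, using (14) and (15).

From (9), $\nu=\|\hat\rho\|+\|\hat\sigma\|$ obeys $\nu\le C+C\eta\nu^2$. By continuity in $x$, it stays bounded when $\eta$ is small. Angular derivatives of $\hat\rho$ and $\hat\sigma$ obey linear equations with coefficients $O(W_{p-1})$, and are bounded in the same way by induction on their order. The same holds for $e$, which changes by only $O(\eta)$ along the cone.

Equation (10) and the case $n=1$ of (12) form a linear system of ordinary differential equations for $(\Gamma,\omega,w,\psi_1)$. With $\nu_0=\|\Gamma\|+\|\omega\|$, $\nu_1=\|w\|$ and $\nu_2=\|\psi_1\|$, it gives

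$$\begin{aligned}\nu_0&\le C+C\eta(\nu_0+\nu_1+\nu_2),\\ \nu_1&\le C+C\nu_2+C\eta\nu_1,\\ \nu_2&\le C+C\nu_0+C\eta(\nu_1+\nu_2).\end{aligned}$$

For small $\eta$, the last two lines give $\nu_1+\nu_2\le C(1+\nu_0)$. The first then bounds $\nu_0$.

Equation (11) and the case $n=2$ form a linear system for $(\hat\lambda,\hat\mu,\psi_2)$. With $\nu_3=\|\hat\lambda\|+\|\hat\mu\|$,

$$\nu_3\le C+C\eta(\nu_3+\|\psi_2\|),\qquad\|\psi_2\|\le C+C\nu_3+C\eta\|\psi_2\|,$$

which again closes. Finally, $\psi_3$ and then $\psi_4$ obey scalar linear equations whose coefficients and sources are $O(W_{p-1})$.

In each linear block, angular derivatives act only on $\psi_0$ or on variables from earlier blocks. Differentiating a block therefore preserves its homogeneous part and adds sources that, by induction and (14), have the size required by their weight. The same inequalities bound all derivatives, with the same threshold on $\eta$. ∎

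By Lemma 1 and (14), every polynomial of weight at most $b$ is $O(W_{p-b})$. Let $F$ have weight $a<p$, with $a\le2$. Then $\mathcal DF=O(W_{p-a-1})$ is integrable, so $F^0$ exists. With $N=k+3-a$, Taylor's formula gives

$$F^0-\sum_{j=0}^N\frac{\varepsilon^j}{j!}\mathcal D^jF\Big|_S=\int_0^\varepsilon\frac{x^N}{N!}\,\mathcal D^{N+1}F\,dx=O\big(\varepsilon^{N+1}W_{p-k-4}(\varepsilon)\big).$$

The integral converges because $N+p-k-4>-1$.

When the sum is expanded in explicit powers of $x$, the coefficient of $x^j$ has weight at most $a+j$. The retained coefficients have weight at most $k+3$, so they contain $\mathcal D^i\psi_0$ only for $i\le k$. They are thus determined by the data of order $k$. A discarded term is $O(\varepsilon^jW_{p-a-j}(\varepsilon))$ with $j\ge N+1$, which by (14) is no larger than the Taylor remainder. Therefore

$$F^0-F^\sharp=O(R^a\mathcal E).\tag{16}$$

In particular, $\psi_4^\sharp$, $e^\sharp$ and $h^\sharp$ are accurate to $O(\mathcal E)$. The metrics $h$ and $h^\sharp$ are bounded and uniformly positive. Lemma 2, which we postpone to Sec. VI A, shows that their maps $\Phi$ and factors $V$ differ by $O(\mathcal E)$. Substitution in (3) proves Theorem 1.

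We now derive the formulas for $k=0$. Here $\simeq$ means that terms with an explicit factor $x$ are omitted. On $S$, Eqs. (9)–(13) give

$$\mathcal D\hat\rho=|\hat\sigma|^2,\qquad\mathcal D^2\hat\rho\simeq0,\qquad\mathcal D\omega=-w,\qquad\mathcal D^2\omega=-2\hat\sigma\bar w-\psi_1,$$

$$\mathcal D\psi_3=\bar\eth\psi_2-2x\hat\lambda\psi_1,\qquad\mathcal D^2\psi_3\simeq Z+2\hat\lambda\psi_1 .$$

Differentiating the case $n=4$ of (12), and omitting terms with a factor $x^2$ from the second derivative, we obtain

$$\begin{aligned}
\mathcal D\psi_4={}&\bar\eth\psi_3+x(\bar w\psi_3-3\hat\lambda\psi_2),\\
\mathcal D^2\psi_4={}&\bar\eth^2\psi_2+\bar{\hat\sigma}\eth\psi_3+2\bar w\psi_3+|\hat\sigma|^2\psi_4+3\hat\lambda\psi_2\\
&+x\big[\bar{\hat\sigma}w\psi_3-2\bar\eth(\hat\lambda\psi_1)-3\hat\lambda\bar\eth\psi_1-3\bar{\hat\sigma}\hat\mu\psi_2\big]+\cdots,\\
\mathcal D^3\psi_4\simeq{}&\bar\eth(Z+2\hat\lambda\psi_1)+2\bar{\hat\sigma}\eth\bar\eth\psi_2+6\bar w\bar\eth\psi_2+4|\hat\sigma|^2\bar\eth\psi_3\\
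&+(4\bar{\hat\sigma}w+2\bar\psi_1)\psi_3+6\hat\lambda\bar\eth\psi_1+6\bar{\hat\sigma}\hat\mu\psi_2 .
\end{aligned}$$

Collecting powers of $x$ gives (5). Equation (6) follows in the same way from

$$\mathcal De=\hat\sigma\bar e,\qquad\mathcal D^2e=2|\hat\sigma|^2e+x\psi_0\bar e,\qquad\mathcal D^3e\simeq(6|\hat\sigma|^2\hat\sigma-\psi_0)\bar e .$$

### C. General case: a worldtube

With $\Delta=n^a\nabla_a$, the commutators involving $n$ are [2]

$$\begin{aligned}[\Delta,D]&=(\gamma+\bar\gamma)D-\bar\tau\delta-\tau\bar\delta,\\ [\delta,\Delta]&=-\bar\nu D+(\tau-\bar\alpha-\beta)\Delta+(\mu-\gamma+\bar\gamma)\delta+\bar\lambda\bar\delta,\end{aligned}$$

where $\nu$ now denotes the spin coefficient. Applying them to $t$ gives $Df=0$ and $\tau=\bar\alpha+\beta-\delta\ln f$. Hence $\hat\tau=r\tau$ has on $S$ the value used in (7). Applying the first commutator to $z^i$, and using $D\tau=\rho\tau+\sigma\bar\tau+\Psi_1$, we find

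$$\mathcal D\hat\tau=\hat\rho\hat\tau+\hat\sigma\bar{\hat\tau}+x\psi_1,\qquad\mathcal DX=2f\,\mathrm{Re}(\hat\tau\bar e).$$

These equations respect the weights. Lemma 1 and (16) therefore extend to $\hat\tau$ and $X$, and to $t$-derivatives, and $X^0-X^\sharp=O(\mathcal E)$. On $S$,

$$\mathcal D^2X=2f\,\mathrm{Re}\big[(2\hat\sigma\bar{\hat\tau}+x\psi_1)\bar e\big],\qquad\mathcal D^3X\simeq2f\,\mathrm{Re}\big[(6|\hat\sigma|^2\hat\tau-\psi_1)\bar e\big],$$

which gives (7).

We must also check that (4) keeps $\Phi$ conformal, even without peeling. Put $\mathcal T=\partial_t+X^i\partial_i$. The second commutator applied to $z^i$ gives, with the bracket taken at fixed $r$,

$$f^{-1}[\mathcal T,e]=f^{-1}x\omega\,\mathcal DX+xU\big[(1-x\hat\rho)e-x\hat\sigma\bar e\big]-(x\hat\mu-\gamma+\bar\gamma)e-x\bar{\hat\lambda}\bar e .\tag{17}$$

Since $\gamma-\bar\gamma$ is imaginary and $xW_{p-1}\to0$, the real part of the $e$-component shows that $xU$ is bounded. The $\bar e$-component then tends to zero as $x\to0$. Thus $[\mathcal T^0,e^0]$ is a multiple of $e^0$, and the flow of $\mathcal T^0$ preserves the conformal class of $h$.

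The exact and approximate versions of (4) have bounded coefficients, and their vector fields and initial maps differ by $O(\mathcal E)$. Gronwall's inequality gives an error $O(\mathcal E)$ for $\Phi$, hence for $V$ and $\Xi$, and then for $\tilde u$. Since $\mathcal T^0\tilde u=fV$ is bounded below, $(t,z)\mapsto(\tilde u,\Phi)$ has an inverse with bounded derivatives. The waveform is therefore also accurate to $O(\mathcal E)$ as a function of the Bondi coordinates, on the common domain.

When $\mathcal I^+$ is smooth, the supertranslation law for the shear [16] reads

$$\tilde\sigma^0=V^{-1}\bar\Xi^2\hat\sigma^0+\eth_0^2\tilde u .$$

Here $\tilde u$ is regarded as a function of the Bondi angles on the cut $t=\text{const}$, and $\eth_0$ is the edth operator of $m_0$. Equation (16) with $a=1$ gives the stated error. For $k=0$ one uses $\hat\sigma^\sharp=\hat\sigma+R^{-2}(|\hat\sigma|^2\hat\sigma+\tfrac12\psi_0)$. This proves Theorem 2, apart from the verification in Sec. VI B.

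## V. Examples

### A. Distorted spheres in the Schwarzschild spacetime

Let $S$ be the section with area coordinate $RH(z)$ of a spherical outgoing cone, where $H>0$ is arbitrary. Our tetrad is the standard one, boosted by $H$ and null rotated by $\eth\ln H$. With $c=\bar\eth\ln H$, we have on $S$ that $\hat\sigma=w=\psi_0=\psi_1=0$ and

$$\psi_2=-MH^{-3},\qquad\psi_3=\frac{3c\psi_2}{R},\qquad\psi_4=\frac{6c^2\psi_2}{R^2},\qquad\hat\lambda=\bar\eth c+c^2 .$$

Formula (1) reports spurious radiation. In (5), $A_3=0$ and $\bar\eth\psi_2=-3c\psi_2$, so

$$\psi_4^\sharp=\frac{\psi_2}{R^2}\Big[6c^2+3(\bar\eth c-3c^2)-\tfrac32(\bar\eth c-3c^2)-\tfrac32(\bar\eth c+c^2)\Big]=0 .$$

### B. Two spacetimes that agree on the sphere

This example proves Theorem 3. We use the characteristic existence theorem of Rendall and Luk [17,18]. Give smooth degenerate metrics, obeying the vacuum Raychaudhuri equations, on two null hypersurfaces that meet in a sphere, together with a normal connection on that sphere. Then a vacuum metric inducing these data exists on a one-sided neighborhood of any compact portion of the hypersurfaces. By local uniqueness, the solutions patch together along a complete cone.

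Let $S$ be round, with $e=(\partial_\theta+i\csc\theta\,\partial_\phi)/\sqrt2$, $\hat\sigma=\hat\lambda=w=0$ and $\hat\mu=-\tfrac12$. On a short piece of the ingoing hypersurface, prescribe $\Psi_4=R^{-1}\sin^2\theta$ in a parallel frame. On the outgoing cone, prescribe one of

$$\psi_0=0,\qquad\psi_0=W_{p-k-4}(\varepsilon)\,(\varepsilon-x)^{k+1}\sin^2\theta .\tag{18}$$

The optical equations (9), and their ingoing counterparts, convert these choices into data for the existence theorem. The first step of Lemma 1 excludes focal points on the cone. The Gauss, Codazzi and Ricci equations give $\psi_1=\psi_2=\psi_3=0$ on $S$. Both families have index $p$, because (14) gives, for $j\le k+1$,

$$\varepsilon^{k+1-j}W_{p-k-4}(\varepsilon)\le CW_{p-3-j}(\varepsilon)\le CW_{p-3-j}(x).$$

The two spacetimes have the same data of order $k$. In vacuum, the $j$th derivative of the Weyl spinor equals its totally symmetric part plus terms with fewer derivatives [19]. Every component of that symmetric part can be written as a derivative along $m$ or $\bar m$, up to such terms, except for $D^j\Psi_0$ and $\Delta^j\Psi_4$. These two agree on $S$ for $j\le k$, so the claim follows by induction on $j$.

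For the first choice in (18), all rescaled variables are constant along the cone. Hence $\tilde\Psi_4^0=\sin^2\theta$ and $\mathcal M_0=8\pi/3$.

For the second, put $x=\varepsilon(1-y)$ and multiply each variable of weight $a$ by $\varepsilon^a$. Equations (9)–(12) become a system on $0\le y\le1$ that is polynomial in $\varepsilon$, with fixed initial values and source $\varepsilon^3\psi_0=\mathcal E\,y^{k+1}\sin^2\theta$. Solved block by block, it depends smoothly on $\varepsilon$ and $\mathcal E$, regarded as independent small parameters. We find

$$\varepsilon\hat\rho=O(\mathcal E^2),\qquad\partial_y(\varepsilon\hat\sigma)=\mathcal E(1-y)y^{k+1}\sin^2\theta+O(\mathcal E^2).$$

Therefore

$$e^0=e+b\sin^2\theta\,\bar e+O(\mathcal E^2),\qquad b=\mathcal E\int_0^1(1-y)^2y^{k+1}dy=\frac{2(k+1)!}{(k+4)!}\,\mathcal E .$$

In the equation for $\psi_4$, every term other than $\hat\rho\psi_4$ acquires a factor $\varepsilon$ and vanishes at $\mathcal E=0$. Thus $\psi_4^0=\sin^2\theta+O(\varepsilon\mathcal E+\mathcal E^2)$.

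Up to $O(\mathcal E^2)$, the metric at infinity is

$$h=(1-2b\sin^2\theta)\,d\theta^2+(1+2b\sin^2\theta)\sin^2\theta\,d\phi^2 .$$

To the same order it is uniformized by $\tilde\theta=\theta+b\sin2\theta$, with $V=1+b(3\cos^2\theta-1)$. By Lemma 2, the exact map, normalized at three equatorial points, differs from this one by $O(\mathcal E^2)$. The area form of $h$ is unchanged at first order, so

$$P^0=\oint V^{-1}|\psi_4^0|\,dA_h=\frac{8\pi}{3}+\frac{16\pi}{15}\,b+o(\mathcal E).$$

The spatial components of $P^a$ are $O(\mathcal E)$ and enter $\mathcal M$ only quadratically. This gives the stated value of $\mathcal M_1-\mathcal M_0$.

A rule using the data of order $k$ returns the same output for both spacetimes. The functional $\mathcal M^2$ is Lorentz invariant, and is Lipschitz in the supremum norm on bounded sets of fields. The rule's error is therefore at least a constant times $\mathcal E$ for one of the two spacetimes. ∎

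For $p=\infty$ and $k=0$, the second choice in (18) is $\Psi_0=(R^{-1}r^{-5}-r^{-6})\sin^2\theta$. The information hidden from the sphere is then the quadrupole part of the $r^{-6}$ coefficient, that is, a Newman–Penrose constant [20].

## VI. Obtaining the remaining ingredients

### A. The conformal map

The following is a standard consequence of the theory of the Beltrami equation [21].

**Lemma 2.** *On a set of metrics that is compact in $C^\infty$, the normalized maps $\Phi^{\pm1}$ and the functions $\ln V$ are bounded in every $C^j$. Moreover,*

$$\|\Phi_h-\Phi_{h'}\|_{C^j}+\|V_h-V_{h'}\|_{C^j}\le C_j\|h-h'\|_{C^{j+1}} .$$

*Proof.* The uniformization theorem gives existence and uniqueness. Use $\Phi_h$ to identify the surface with the Riemann sphere. Consider the map that sends a diffeomorphism near the identity, fixing the three points, to its Beltrami coefficient. It is smooth from $C^{j+1,1/2}$ to $C^{j,1/2}$.

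Its derivative at the identity is $\bar\partial$, acting on vector fields that vanish at the three points. This operator is injective, since a nonzero holomorphic vector field has at most two zeros. It is surjective, since the sphere has no nonzero holomorphic quadratic differentials and holomorphic vector fields take arbitrary values at three points.

The inverse function theorem gives the estimate for $\Phi$ near $h$, and compactness makes it uniform. Finally, $V$ is algebraic in $h$ and $d\Phi$. ∎

### B. Worldtubes near a smooth null infinity

Suppose $\check g=\Omega^2g$ is smooth up to $\mathcal I^+\simeq\mathbb R\times S^2$, with $d\Omega\ne0$ there. Then $\Psi_{ABCD}/\Omega$ is smooth [16]. In fixed coordinates $(\Omega,u,\zeta)$, write the tube as

$$\Omega=R^{-1}\exp a(t,z),\qquad(u,\zeta)=G(t,z).$$

We require $G$ to embed $[0,t_1]\times S^2$ in $\mathcal I^+$, taking the spheres to cuts, with $t$ increasing to the future. The tubes have *bounded distortion* if $(a,G)$ stays in a $C^\infty$-compact set of such pairs. This allows arbitrary conformal factors, lapses and shifts, and these need not converge as $R\to\infty$. Below, "bounded" includes all derivatives.

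The outgoing null geodesics of $\check g$ depend boundedly on $(t,z)$ and cross $\mathcal I^+$ transversally after an affine distance $O(\varepsilon)$. Along each of them the vacuum equations give $\Omega''+Q\Omega=0$, where $Q$ is a component of the Ricci tensor of $\check g$. Let $\Theta$ solve the same equation, with $\Theta=\exp a$ and $\Theta'=-\check\rho\,\Theta$ on $S_t$, where $\check\rho$ is the convergence in $\check g$.

The Wronskian is constant, so $r=\Theta/\Omega$ is a physical affine parameter. It equals $R$ on $S_t$. The condition on $\Theta'$ makes the area element of $r^{-2}g$ stationary there, which is the condition $\rho=-1/R$. Thus $r$ is the parameter of Sec. II, and $g'=x^2g=\Theta^{-2}\check g$ is a bounded metric with $x$ as a defining function.

On $S_t$, $(r^2\ell,\,n,\,rm)$ is a bounded tetrad for $g'$. The variables $e,\Gamma,\hat\sigma$ are the dyad, connection and shear of $S_t$ in $g'$, and the $\psi_n$ are components of $\Psi_{ABCD}/x$. These are all bounded, and so are $\ln f$ and $X^i$. The spinor of $r^2\ell$ is parallel in $g'$, so $\psi_0$ is bounded along the whole cone.

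It remains to bound $\hat\lambda$, $\hat\mu$ and $w$. The vacuum equations say that $|\nabla'x|^2$ and the trace-free part of $\nabla'\nabla'x$ are $O(x)$. On $S_t$ we have $\nabla'x=-n+Br^2\ell$, with $B=-\frac12|\nabla'x|^2=O(x)$. Contracting the Hessian twice with $r\bar m$ gives $\lambda+B\bar{\hat\sigma}=O(x)$, so $\hat\lambda$ is bounded. The Gauss and Codazzi equations read

$$K=-2\,\mathrm{Re}(\hat\mu+\varepsilon\hat\sigma\hat\lambda+\varepsilon\psi_2),\qquad w+\varepsilon\hat\sigma\bar w=\bar\eth\hat\sigma-\varepsilon\psi_1,$$

where $K$ is the Gaussian curvature of $S_t$ in $g'$. Since $\hat\mu$ is real on $S_t$, they bound $\hat\mu$ and $w$. The family therefore has index $\infty$.

Finally, $n(x)=-x^2U\to0$ by (17), so $n$ tends to the null generator of $\mathcal I^+$. The Bondi conformal factor is $Vx$, and the Bondi generator is $V^{-1}n=\mathcal T^0/(fV)$. This identifies (3) and (4) with the usual Bondi quantities and completes the proof of Theorem 2.

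### C. Radial derivatives from the worldtube

For $k\ge1$ one needs radial derivatives of $\Psi_0$, but no second extraction radius. If the tube is not null, its normal $N^{AA'}$ is invertible. The Bianchi identity $\nabla^{AA'}\Psi_{ABCD}=0$ then expresses the normal derivative of the Weyl spinor through tangential derivatives. Iterating gives the data of every order from the geometry and curvature of the tube.

## VII. Final comments

For a smooth $\mathcal I^+$, Eqs. (5)–(7) lower the error of the Lehner–Moreschi correction from $R^{-1}$ to $R^{-4}$, using only the five Weyl scalars and the geometry of the extraction spheres. The same formulas attain the optimal rate when peeling fails, without any knowledge of $p$.

The results also quantify the constructions of Sec. III. Two cones of index $p$ with the same data of order $k$ have the same $\sharp$ quantities. Hence any continuation of index $p$ that matches these data gives the radiation field on that cone with error $O(\mathcal E)$, and by Theorem 3 no continuation has a better rate over the class. Setting $\Psi_0=0$ omits the last term of (6), which leaves an error of order $R^{-3}$ in the metric at infinity when $\psi_0$ is of order one.

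Our estimates are asymptotic in $R$, hold on bounded time intervals, and assume exact data. The formulas differentiate the curvature, so they will amplify numerical noise, and we have not tested them in simulations. The lower bound concerns rules that use one sphere, within the class of cones of index $p$. It does not restrict a characteristic evolution at later times, which draws on the whole history of the worldtube.

## References

[1] L. Lehner and O. M. Moreschi, Phys. Rev. D **76**, 124040 (2007), arXiv:0706.1319.

[2] E. T. Newman and R. Penrose, J. Math. Phys. **3**, 566 (1962).

[3] E. T. Newman and T. W. J. Unti, J. Math. Phys. **3**, 891 (1962).

[4] N. T. Bishop, R. Gómez, L. Lehner, M. Maharaj and J. Winicour, Phys. Rev. D **56**, 6298 (1997).

[5] J. Moxon, M. A. Scheel and S. A. Teukolsky, Phys. Rev. D **102**, 044052 (2020).

[6] E. Gallo, L. Lehner and O. M. Moreschi, Phys. Rev. D **78**, 084027 (2008).

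[7] E. Deadman and J. M. Stewart, arXiv:0902.0481.

[8] M. Boyle and A. H. Mroué, Phys. Rev. D **80**, 124045 (2009); D. A. B. Iozzo et al., Phys. Rev. D **103**, 024039 (2021).

[9] H. Nakano, J. Healy, C. O. Lousto and Y. Zlochower, Phys. Rev. D **91**, 104022 (2015).

[10] A. Zenginoğlu, A. Nützi and S. Bernuzzi, arXiv:2611.41779.

[11] A. D. Helfer, Phys. Rev. D **81**, 084001 (2010), arXiv:0907.3461.

[12] G. Da Re et al., arXiv:2610.30263 and arXiv:2610.30268.

[13] L. Bieri, J. Differential Geom. **86**, 17 (2010).

[14] D. Christodoulou and S. Klainerman, *The Global Nonlinear Stability of the Minkowski Space* (Princeton University Press, 1993).

[15] L. M. A. Kehrberger, Ann. Henri Poincaré **23**, 829 (2022).

[16] R. Penrose and W. Rindler, *Spinors and Space-Time*, Vol. 2 (Cambridge University Press, 1986), Ch. 9.

[17] A. D. Rendall, Proc. R. Soc. Lond. A **427**, 221 (1990).

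[18] J. Luk, Int. Math. Res. Not. **2012**, 4625, arXiv:1107.0898.

[19] R. Penrose and W. Rindler, *Spinors and Space-Time*, Vol. 1 (Cambridge University Press, 1984), Sec. 5.10.

[20] E. T. Newman and R. Penrose, Proc. R. Soc. Lond. A **305**, 175 (1968).

[21] L. Ahlfors and L. Bers, Ann. Math. **72**, 385 (1960).
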